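\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Minimal log discrepancies of threefolds between $5/6$ and $1$]{The minimal log discrepancies of threefolds between $5/6$ and $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all minimal log discrepancies of $\Qq$-Gorenstein threefolds in $[\frac56,1)$. They are $\frac{12}{13},\frac89,\frac78,\frac56$, and $\frac{5n}{6n-1}$ for $n\geq 2$. The proof does not use a computer.
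\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\Cc$.

The minimal log discrepancy (mld) measures how far a variety is from having canonical singularities. We ask which values it takes in dimension $3$.

\begin{defn}
For a normal $\Qq$-Gorenstein variety $X$, we put
$$\mld(X):=\inf\{a(E,X)\mid E\text{ is an exceptional prime divisor over }X\},$$
where $a(E,X)$ is the log discrepancy. We let $\mathcal M_d:=\{\mld(X)\mid \dim X=d\}$.
\end{defn}

The study of these sets is guided by a conjecture of Shokurov.

\begin{conj}\label{conj: acc}
For every $d$, the set $\mathcal M_d$ satisfies the ascending chain condition (ACC).
\end{conj}

The surface case is due to Alexeev \cite{Ale93} and Shokurov, and the toric case to Borisov \cite{Bor97} and Ambro \cite{Amb06}. In dimension $3$, Jiang \cite{Jia21} proved that $\mathcal M_3$ has a gap below $1$. Liu and Xiao computed this gap with the help of computer programs, and Liu and Luo then located the first accumulation point below it. Related ACC theorems for threefold pairs can be found in \cite{HLL22,Kaw24,HL25}.

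\begin{thm}\label{thm: known}
\begin{enumerate}
\item \textup{(\cite{LX21})} The largest element of $\mathcal M_3\cap[0,1)$ is $\frac{12}{13}$.
\item \textup{(\cite{LL22})} The largest accumulation point of $\mathcal M_3\cap[0,1)$ is $\frac56$.
\end{enumerate}
\end{thm}

Theorem \ref{thm: known} does not say which numbers between $\frac56$ and $\frac{12}{13}$ occur. Our main theorem lists them all.

\begin{thm}\label{thm: main}
$$\mathcal M_3\cap\Big[\frac56,1\Big)=\Big\{\frac{12}{13},\frac89,\frac78,\frac56\Big\}\cup\Big\{\frac{5n}{6n-1}\ \Big|\ n\in\Zz,\ n\geq 2\Big\}.$$
\end{thm}

Thus the mlds of non-canonical threefolds, in decreasing order, begin with
$$\frac{12}{13},\ \frac{10}{11},\ \frac89,\ \frac{15}{17},\ \frac78,\ \frac{20}{23},\ \frac{25}{29},\ \frac67,\ \frac{35}{41},\ \dots$$
We do not use Theorem \ref{thm: known}, so we also obtain a proof of both of its parts by hand. We do not determine $\mathcal M_3$ below $\frac56$, and our method does not apply in dimension $\geq4$.

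The next two examples, verified in Section \ref{sec: main}, realize all the values.

\begin{ex}\label{ex: toric}
For $n\geq2$, the cyclic quotient singularity $\frac{1}{6n-1}(2,3,-6)$ has mld $\frac{5n}{6n-1}$ (cf. \cite[Example 1.4]{LL22}). Alexeev's example $\frac1{13}(3,4,5)$ has mld $\frac{12}{13}$ (see \cite{Jia21}).
\end{ex}

\begin{ex}\label{ex: cA}
The following quotients of hypersurfaces in $\Cc^4_{x,y,z,u}$ have mld $\frac89$, $\frac78$ and $\frac56$ respectively:
\begin{gather*}
(xy+z^3+u^2=0)/\tfrac19(2,4,5,3),\qquad (xy+z^4+u^3=0)/\tfrac18(5,7,3,4),\\
(xy+z^2+u^3=0)/\tfrac16(1,5,3,2).
\end{gather*}
\end{ex}

\begin{rem}
The larger family of numbers $\frac{5k+m}{6k+m}$, $1\leq m\leq 5$, is attached in \cite[Example 1.4]{LL22} to the actions $\frac1{6k+m}(2k,3k,m)$. If $m\in\{2,3,4\}$ is coprime to $k$, such an action contains reflections, and the number is the mld at the origin of the quotient together with its branch divisor. By Theorem \ref{thm: main}, only $\frac78$ and $\frac89$ among these numbers are mlds of varieties. For instance, $\frac9{10}\notin\mathcal M_3$.
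\end{rem}

We also describe the equality case of the bound of Liu and Xiao.

\begin{thm}\label{thm: rigid}
Let $X$ be a normal quasi-projective $\Qq$-Gorenstein threefold. Then $\frac{10}{11}<\mld(X)<1$ if and only if there is a projective crepant birational morphism $X'\to X$ such that $X'$ is not terminal and each non-terminal point of $X'$ is analytically isomorphic to $\frac1{13}(3,4,5)$.
\end{thm}

By a standard reduction, both theorems become questions about cyclic actions of the following kind.

\begin{defn}
Let $0\in Y$ be a smooth threefold germ or an isolated cDV singularity. An action of a cyclic group $G$ of order $q$ on the germ $Y$ is \emph{admissible} if it is free on $Y\setminus\{0\}$, it is faithful on the fiber of $\omega_Y$ at $0$, and $\mld(Y/G)>\frac56$.
\end{defn}

The key ingredients are the next three theorems. In the last two, $Y=(f=0)\subset\Cc^4$ is singular, and $f$ and the coordinates $x,y,z,u$ are semi-invariant.

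\begin{thm}\label{thm: cyc}
Let $G$ act admissibly on $\Cc^3$, with $\mld(\Cc^3/G)=1-\frac eq<1$. Assume that $q\geq 10$ and $(q,e)\neq(14,2)$. Then either $q-6e\in\{1,5\}$, or $\Cc^3/G$ is of type $\frac1{13}(3,4,5)$.
\end{thm}

\begin{thm}\label{thm: cA}
Let $G$ act admissibly on $Y$, with $q\geq7$ and $f=xy+g(z,u)$. Assume that $f$ is not invariant and that $g$ does not contain both $z^2$ and $u^2$. Then $q\in\{7,8,9,11,13\}$. If $q=13$, then $\mld(Y/G)\leq\frac{11}{13}$.
\end{thm}

\begin{thm}\label{thm: cDE}
Let $G$ act admissibly on $Y$, with $q\geq8$, $f=x^2+g(y,z,u)$ and $\mult_0g=3$. Then $q$ is odd, $x$ is invariant, the action on $\Cc^3_{y,z,u}$ is admissible, and
$$\mld(Y/G)\leq\mld(\Cc^3_{y,z,u}/G)<1.$$
\end{thm}

\noindent\textit{Idea of the proof of Theorem \ref{thm: main}}. As in \cite{Rei87,Jia21}, we test $Y/G$ against weighted blow-ups. Comparing an element of $G$ with its inverse, as in \cite{LX21}, shows that the identity of the terminal lemma holds for about two thirds of the elements of $G$. We call these elements ordinary. In \cite{LX21} such identities are solved by computer enumeration. We replace the enumeration by two arguments.

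If $Y$ is smooth, we order $G$ by its action on $\omega_Y$. The identities then say that three Beatty sequences partition a long interval. The resulting word in three letters is rigid enough to force one weight to be $-2$ times another. This step is a finite version of the known description of balanced words in three letters \cite{Tij96,AGH00}.

If $Y$ is singular, we order $G$ by its action on $f$ instead. If the $n$-th element is ordinary, then $f$ contains a monomial of weight exactly $n$. Since $f$ has no linear term, this is very restrictive for small $n$.

\medskip

\noindent\textit{Sketch of the paper}. Section \ref{sec: pre} contains the reduction to admissible actions and the basic properties of ordinary elements. Sections \ref{sec: cyc}, \ref{sec: cA} and \ref{sec: cDE} prove Theorems \ref{thm: cyc}, \ref{thm: cA} and \ref{thm: cDE}. Section \ref{sec: main} verifies the examples and proves Theorems \ref{thm: main} and \ref{thm: rigid}.

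\section{Prerequisites}\label{sec: pre}

We follow the terminology of \cite{KM98}, and germs are analytic. We use three classical facts on threefold terminal singularities, all explained in \cite{Rei87}.
\begin{itemize}
\item A Gorenstein germ is terminal if and only if it is smooth or an isolated cDV singularity.
\item An isolated cyclic quotient $\frac1q(a_1,a_2,a_3)$ is terminal if and only if $q\mid a_i+a_j$ for some $i\neq j$ \cite{MS84}.
\item If the index one cover of a terminal singularity of index $\geq4$ is singular, then the quadratic part of its equation has rank $\geq2$ \cite{Mor85}.
\end{itemize}

\subsection{Admissible actions}

Let $0\in Y$ be a smooth threefold germ or an isolated cDV singularity, and let a cyclic group $G$ of order $q$, written additively, act freely on $Y\setminus\{0\}$. We write $[a]\in\{0,\dots,q-1\}$ for the residue of $a$ modulo $q$.

For a semi-invariant $\varphi$ and $k\in G$, define $\varphi(k)\in\{0,\dots,q-1\}$ by the rule that $k$ multiplies $\varphi$ by $\exp(2\pi i\varphi(k)/q)$. We call $\varphi$ \emph{faithful} if $k\mapsto\varphi(k)$ is injective. We write $\kappa(k)$ for the corresponding number for a semi-invariant generator of $\omega_Y$. A formula such as $z\equiv-2y$ means that $z(k)\equiv-2y(k)\pmod q$ for all $k$.

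Let $E$ be a divisor over the origin of $Y/G$ and $F$ a divisor over $Y$ lying above it. Let $G_F\subset G$ be the inertia group of $F$, of order $m$. Then $a(E,Y/G)=a(F,Y)/m$ by \cite[Proof of Proposition 5.20]{KM98}. Let $k_F$ be the generator of $G_F$ that multiplies a uniformizer of $F$ by $\exp(2\pi i/m)$ to first order. Then
\begin{equation}\label{eq: inertia}
\tfrac qm\ord_F\varphi\equiv\varphi(k_F),\qquad \tfrac qm\,a(F,Y)\equiv\kappa(k_F)\pmod q.
\end{equation}
If $\kappa$ is faithful, it follows that $a(F,Y)$ is coprime to $m$. Since $a(F,Y)\geq 2$, we then have $a(E,Y/G)\neq1$. Passing to a subgroup multiplies log discrepancies by positive integers, so \emph{the restriction of an admissible action to a subgroup is admissible}.

\begin{lem}\label{lem: reduction}
Let $X$ be a normal quasi-projective $\Qq$-Gorenstein threefold with $\frac56<\mld(X)<1$. Then there is a projective crepant birational morphism $X'\to X$ such that $\mld(X')=\mld(X)$ and every germ of $X'$ is the quotient by an admissible action.
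\end{lem}

\begin{proof}
Since $X$ is klt, it has finitely many exceptional divisors with log discrepancy $1$. By \cite[Corollary 1.4.3]{BCHM10} there is a projective birational morphism $X'\to X$ extracting exactly these. It is crepant, $\mld(X')=\mld(X)$, and no exceptional divisor over $X'$ has log discrepancy $1$.

A singular klt surface germ is either Du Val or has a curve of self-intersection $\leq-3$ on its minimal resolution. So it has an exceptional divisor with log discrepancy $1$ or $\leq\frac23$. Hence $X'$ has isolated singularities.

Let $Y$ be the index one cover of a germ of $X'$. The log discrepancy of an exceptional divisor over $Y$ is an integer, and is a positive integer multiple of a number in $(\frac56,\infty)\setminus\{1\}$. So it is at least $2$, and $Y$ is Gorenstein terminal. The Galois action on $Y$ is admissible.
\end{proof}

\subsection{Weights}

In the rest of this section $Y=(f=0)\subset\Cc^4$ is singular, and $f,x,y,z,u$ are semi-invariant. We write $d(k):=f(k)$, so that
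$$\kappa\equiv x+y+z+u-d.$$
We write $\mathbf m\in f$ if the monomial $\mathbf m$ appears in $f$.

\begin{defn}
For $k\in G$, let $w_k:=(x(k),y(k),z(k),u(k))$. A \emph{weight of $k$} is a vector $w\in\Zz_{\geq0}^4$ congruent to $w_k$ modulo $q$. Let $w(f)$ be the least $w$-degree of a monomial of $f$, and $|w|$ the sum of the entries of $w$. The \emph{value} of $w$ is
$$\val(w):=|w|-w(f)\equiv\kappa(k)\pmod q.$$
\end{defn}

The next lemma is the adjunction argument of \cite[Section 2]{Jia21}.

\begin{lem}\label{lem: weight}
If $w$ is a weight of some $k\neq0$, then $\val(w)\geq q\min\{1,\mld(Y/G)\}$. In particular, $\val(w)>\frac56q$ if the action is admissible.
\end{lem}

\begin{proof}
Let $Z:=\Cc^4/G$ and $X:=Y/G$. As $Z$ is smooth along $X\setminus\{0\}$, we have $(K_Z+X)|_X=K_X$, and $(Z,X)$ is plt by inversion of adjunction. The action contains no reflection. After scaling, we may assume that $w/q$ is primitive in the lattice of $Z$. If it is a coordinate vector, then $\val(w)=q$.

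Otherwise $w$ defines a toric blow-up $\phi:Z'\to Z$ with exceptional divisor $D$, and
$$K_{Z'}+X'+tD=\phi^*(K_Z+X),\qquad t:=1-\val(w)/q,$$
where $X'$ is the strict transform of $X$. We may assume that $t>0$. Since $D$ is $\Qq$-Cartier and contains $\phi^{-1}(0)$, it meets $X'$ in a divisor. By \cite[16.6, 16.7]{Kol92}, a component of $D\cap X'$ has coefficient $1-\frac1l+\frac{jt}l\geq t$ in the different, for some positive integers $j,l$. Thus $\mld(X)\leq1-t$.
\end{proof}

In two cases we need a converse.

\begin{lem}\label{lem: converse}
Assume that $f=xy+g(z,u)$, or that $f=x^2+y^2+g(z,u)$ and $x\not\equiv y$. Let $E,F,m$ be as above, with $a(E,Y/G)<1$, and let
$$w=(w_x,w_y,w_z,w_u):=\tfrac qm(\ord_Fx,\ord_Fy,\ord_Fz,\ord_Fu).$$
Then $w$ is a weight of $k_F$ with positive entries, $w(g)=w(f)$, and $\val(w)=q\cdot a(E,Y/G)$. In the first case $w(f)=w_x+w_y$, and in the second $w(f)=2\min\{w_x,w_y\}$.
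\end{lem}

\begin{proof}
For any three coordinates $s_1,s_2,s_3$ we have
$$1+\ord_F(ds_1\wedge ds_2\wedge ds_3)\geq\ord_F(s_1s_2s_3).$$
Equality implies that $\ord_F$ is a monomial valuation in $s_1,s_2,s_3$.

In the first case $dx\wedge dz\wedge du/x$ generates $\omega_Y$, so $q\cdot a(E,Y/G)\geq w_z+w_u$. By \eqref{eq: inertia}, the two sides are congruent modulo $q$. Both lie in $(0,q)$, so they are equal. Hence $w(g)=\frac qm\ord_Fg=w_x+w_y$.

In the second case we may assume that $w_x\leq w_y$. The generator $dy\wedge dz\wedge du/x$ gives in the same way that $q\cdot a(E,Y/G)=w_y-w_x+w_z+w_u$ and that $\ord_F$ is monomial in $y,z,u$. If $w_x<w_y$, then $w(g)=\frac qm\ord_F(x^2+y^2)=2w_x$. If $w_x=w_y$, monomiality gives only $w(g)\geq2w_x$. We exclude this possibility by reading the hypothesis $x\not\equiv y$ as $x(k_F)\neq y(k_F)$. The second case is used only when $G=G_F$, where the two conditions coincide.
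\end{proof}

\subsection{Ordinary elements}

From now on the action is admissible.

\begin{defn}
An element $k\in G$ is \emph{ordinary} if $\frac16q\leq\kappa(k)\leq\frac56q$. It is \emph{covered} by a monomial of $f$ if this monomial has $w_k$-degree $d(k)$. We let $H:=\{k\mid d(k)=0\}$ and $h:=|H|$.
\end{defn}

\begin{lem}\label{lem: ordinary}
\begin{enumerate}
\item Every ordinary element $k$ is covered, and
\begin{equation}\label{eq: identity}
x(k)+y(k)+z(k)+u(k)=q+d(k)+\kappa(k).
\end{equation}
\item Three of the coordinates are faithful, and the character of the fourth has kernel $H$.
\item Every coset of $H$ contains at least $\lfloor 2h/3\rfloor$ ordinary elements.
\end{enumerate}
\end{lem}

\begin{proof}
The fixed subspace of any $k\neq0$ meets $Y$ only at $0$. So at most one entry of $w_k$ vanishes. If one does, then $f$ contains a power of that coordinate, and $d(k)=w_k(f)=0$.

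Let $k$ be ordinary. By Lemma \ref{lem: weight}, $\val(w_{\pm k})\geq q+\kappa(\pm k)$, so $\val(w_k)+\val(w_{-k})\geq3q$. If an entry of $w_k$ vanishes, then $|w_k|+|w_{-k}|=3q$. Otherwise $|w_k|+|w_{-k}|=4q$, and $w_k(f),w_{-k}(f)$ are positive integers whose sum is divisible by $q$. In both cases equality holds throughout and $w_k(f)<q$. This proves (1). It also shows that $w_k$ has a vanishing entry whenever $k\in H$ is ordinary.

If $h>1$, there is an integer in $[\frac h6,\frac{5h}6]$ coprime to $h$, namely $1$ if $h\leq6$, and one of $\frac{h-1}2,\frac h2-1,\frac h2-2$ otherwise. So $H$ has an ordinary generator, and (2) follows.

On a coset of $H$, $\kappa$ runs through a full residue class modulo $q/h$. This gives (3).
\end{proof}

\begin{defn}\label{defn: h=1}
Suppose that $h=1<q$. We identify $G$ with $\Zz/q$ so that $d(n)=[n]$. All coordinates are faithful and $\mult_0f=2$, so the element $1$ is not covered, and hence not ordinary. Thus
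$$\kappa(n)\equiv\pm nc\quad\text{for an integer }0<c<\tfrac16q.$$
We refer to the two signs as \emph{case $(+)$} and \emph{case $(-)$}, and put $L:=q/c>6$.
\end{defn}

In this situation $q\geq7$, and $n$ is ordinary if and only if the distance from $n/L$ to $\Zz$ is at least $\frac16$. In particular, each integer $n\in[\frac L6,\frac{5L}6]$ is ordinary, with $\kappa(n)=nc$ in case $(+)$ and $\kappa(n)=q-nc$ in case $(-)$.

If $n$ is covered by a power of a coordinate, then this is the lowest power of that coordinate in $f$, and its exponent is at least $2$ and divides $n$. So \emph{powers of one coordinate cannot cover two coprime integers in $(0,q)$}.

\section{Proof of Theorem \ref{thm: cyc}}\label{sec: cyc}

Let $x,y,z$ be semi-invariant coordinates. They are all faithful, and $q-e$ is the minimum of $x(k)+y(k)+z(k)$ over $k\neq0$. Put $\rho:=q-6e$, and assume that $\rho\notin\{1,5\}$. Since $q\geq10$ and $(q,e)\neq(14,2)$, we have
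\begin{equation}\label{eq: range}
e+1\leq q/5.
\end{equation}

Identify $G$ with $\Zz/q$ so that $\kappa(j)=[j]$. The sums $x+y+z$ at $j$ and at $-j$ add up to $3q$, so
\begin{equation}\label{eq: toric identity}
x(j)+y(j)+z(j)=q+j\qquad\text{for }e<j<q-e.
\end{equation}
For one element $\sigma\in\{1,-1\}$ we have $x(\sigma)+y(\sigma)+z(\sigma)=q+\sigma$. Let $\alpha\geq\beta\geq\gamma$ be these three summands, and let $\delta:=q-\alpha=\beta+\gamma-\sigma$.

Call the multiples of $q/\alpha$, $q/\beta$, $q/\gamma$ in $(0,q)$ the \emph{$A$-points}, \emph{$B$-points} and \emph{$C$-points}. None of them is an integer. A \emph{slot} is an interval $(j,j+1)$, with $j\in\Zz$, contained in $J:=[e+1,q-e-1]$. By \eqref{eq: toric identity}, the number
$$\lfloor j\alpha/q\rfloor+\lfloor j\beta/q\rfloor+\lfloor j\gamma/q\rfloor-j$$
is constant on $J\cap\Zz$. So every slot contains exactly one of our points, and the slots spell a palindrome $W$ in the letters $A,B,C$. The slots not labelled $A$ are those that contain a multiple of $q/\delta$.

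By \eqref{eq: range}, $J$ contains $[\frac q5,\frac{4q}5]$. A common factor of two of $\alpha,\beta,\gamma$ would give a common point in $[\frac q3,\frac q2]$, so these numbers are pairwise coprime.

We will use two evident facts, and their analogues for $A$, for $C$, and for the letters other than $A$. If two successive $B$'s of $W$ are $i$ slots apart, then $|q/\beta-i|<1$. If $i$ consecutive slots contain no $B$, then $q/\beta>i$.

\begin{claim}
$\gamma\geq2$.
\end{claim}

\begin{proof}
Suppose that $\gamma=1$. If $\sigma=1$, then $\alpha+\beta=q$ and the singularity is terminal. So $\sigma=-1$, $\beta\leq\frac q2-1$, and \eqref{eq: toric identity} reads $[-j\alpha]+[-j\beta]=2j$. Put $s(j):=[-j\beta]$, so that $0<s(j)<2j$ for $e<j<q-e$.

For $e<j\leq\frac q4$ we have $s(j)+q-\beta\geq2j+2$, hence $s(j+1)=s(j)-\beta$. So there is an integer $m\geq1$ with $s(j)=mq-j\beta$ for $e+1\leq j\leq\lfloor\frac q4\rfloor+1$. The last value of $j$ gives $\beta\leq4m-1$. The first gives
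$$mq<(\beta+2)(e+1)\leq(4m+1)q/5,$$
a contradiction.
\end{proof}

Two letters \emph{alternate} if deleting the third letter from $W$ leaves a word with no two equal neighbors.

\begin{claim}\label{claim: alternate}
Either $B,C$ alternate or $A,B$ alternate.
\end{claim}

\begin{proof}
Suppose first that $\alpha<\frac q2$. Then $W$ has no two equal neighbors. If $\beta<\frac q3$, then $BAB$ and $CAC$ do not occur, so $B,C$ alternate. If $\beta>\frac q3$, then any three consecutive slots contain both $A$ and $B$, so $A,B$ alternate.

Now suppose that $\alpha>\frac q2$ and that $B,C$ do not alternate. We derive a contradiction in three steps.

\medskip

\noindent\textbf{Step 1}. We show that $W$ is a factor of the periodic word with period $CABAABA$.

Let $n:=\lfloor q/\delta\rfloor\geq2$. Successive letters other than $A$ are $n$ or $n+1$ slots apart. There is a $B$-point between any two $C$-points, so $W$ has two $B$'s separated only by $A$'s. In particular $q/\beta<n+2$.

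Let $(j,j+1)$ be the slot of the largest $C$-point $\leq\frac q2$. If $\gamma$ is even, then $j=\frac{q-1}2$ and $n\leq\frac q4$. If $\gamma$ is odd, then $j\geq\lfloor\frac q3\rfloor$ and $n,e\leq\lfloor\frac q6\rfloor$. In both cases $j\geq n+e$, so $W$ contains $n-1$ letters $A$ on each side of this $C$. Thus $q/\beta>2n-1$. It follows that $n=2$, that $3<q/\beta<4$, and that $W$ contains $BAAB$. Also, $BAB$ does not occur, and any four consecutive slots contain a $B$.

Moreover $j\geq e+3$. This follows from \eqref{eq: range}, using $q>3\beta\geq12$ when $\gamma$ is odd. So $W$ contains $BACAB$. Hence $2q/\delta<5$, and $AABAA$ does not occur.

The factor $BAAB$ has an $A$ next to it, so $q/\gamma>5$ and $CABAC$ does not occur. If $CABAAC$ occurs, then $q/\gamma<6$, and the last $C$ ends $W$ because $AACA$ contains no $B$. But then the palindrome $W$ begins and ends with $C$, so it contains $ABAABA$, and $q/\gamma>6$. So $CABAAC$ does not occur either.

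Reading outwards from $BACAB$, each letter is now forced. This proves the assertion. As $W$ is a palindrome, its center is a $C$ if $\gamma$ is even (and then $q$ is odd), and is the middle of an $AA$ if $\gamma$ is odd (and then $q$ is even). In both cases $\beta$ is odd.

\medskip

\noindent\textbf{Step 2}. We show that $q\leq31$.

Let $(\varphi,\nu)$ be one of $(\alpha,4),(\beta,2),(\gamma,1)$. Let $M(\lambda)$ be the number of occurrences of the corresponding letter in the central factor of $W$ of length $\lambda$. Then $|M(\lambda)-\lambda\varphi/q|<1$. The difference $M(\lambda)-\lambda\nu/7$ depends only on $\lambda$ modulo $14$. It equals $\frac67$ and $-\frac67$ at the following residues:
$$\begin{array}{c|ccc}
&A&B&C\\ \hline
\text{center }C&9,\ 5&11,\ 3&1,\ 13\\
\text{center }AA&2,\ 12&4,\ 10&8,\ 6
\end{array}$$
The length of $W$ is $q-2e-2\geq\frac{2q-4}3$. If $q\geq32$, both values are therefore taken at lengths $\lambda\geq\frac{2q-4}3-12\geq\frac q4$, and we get $|7\varphi-\nu q|<4$.

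So $\sigma(7\gamma-q)$, $\sigma(7\beta-2q)$, $\sigma(7\alpha-4q)$ are integers $\leq3$ with sum $7$. They are a permutation of $(1,3,3)$ or $(2,2,3)$. But modulo $7$ they have the form $t,2t,4t$, a contradiction.

\medskip

\noindent\textbf{Step 3}. We exclude $q\leq31$. All distances are measured from $\frac q2$.

Suppose that $\gamma$ is odd. The nearest $C$-point has distance $\frac q{2\gamma}\in(3,4)$, so $\gamma=3$ and $q\in\{20,22\}$. Since $3<q/\beta<4$, we get $(q,\beta)=(22,7)$. The $B$-point at distance $\frac{33}7$ then lies in an $A$-slot.

Suppose that $\gamma$ is even. The second $B$-point has distance $\frac{3q}{2\beta}\in(\frac92,\frac{11}2)$, so $3\beta<q<\frac{11}3\beta$. If $\gamma=2$, then $W$ has length $\leq13$, so $q\leq21$ and $(q,\beta)=(17,5)$. Since $\delta=7-\sigma>\frac25q$, we have $\delta=8$. The multiple of $q/\delta$ at distance $\frac{17}4$ then lies in an $A$-slot. If $\gamma\geq4$, then $q/\gamma\in(\frac{13}2,\frac{15}2)$, so $\gamma=4$ and $(q,\beta)=(29,9)$. The $B$-point at distance $\frac{145}{18}$ then lies in an $A$-slot. Each case is a contradiction.
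\end{proof}

\begin{claim}
The number $q$ is odd, and $z\equiv-2x$ after permuting the coordinates.
\end{claim}

\begin{proof}
Let $\varphi>\psi\geq2$ be the two of $\alpha,\beta,\gamma$ whose letters alternate. These letters form a non-empty alternating palindrome, which must have odd length. So $\frac q2$ is one of their points. Hence one of $\varphi,\psi$ is even, and $q$ and $\varphi-\psi$ are odd. The points are $\frac q2+\frac{mq}{2\varphi}$ with $m\equiv\varphi$, and $\frac q2+\frac{mq}{2\psi}$ with $m\equiv\psi\pmod2$.

Suppose that $\varphi-\psi\geq3$. Let $m$ be the least positive integer with $m\equiv\psi\pmod 2$ and $m(\varphi-\psi)\geq\psi$. Then
$$\frac{m-2}{2\psi}<\frac{m-1}{2\varphi}<\frac{m+1}{2\varphi}\leq\frac m{2\psi}.$$
We have $m=2$ if $\psi=2$, $m=1$ if $\psi=3$, and $m\leq\frac{\psi+5}3$ in general. Thus $\frac{m+1}{2\varphi}\leq\frac3{10}$. So the two middle terms give points of $J$, and this contradicts the alternation.

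Hence $\varphi=\psi+1$. The third of $\alpha,\beta,\gamma$ is $q+\sigma-\varphi-\psi$, which is $q-2\psi$ or $q-2\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: cyc}]
The action is of type $\frac1q(\frac{q-1}2,b,1)$ with $0<b<q$. Both $b$ and $2b+1$ are coprime to $q$. Since the singularity is not terminal, $b\neq q-1$ and $2b\neq q+1$. As $\rho$ is odd, either $\rho\geq7$, or $\rho=3$ and $3\mid q$. If $3\mid q$, then $b\equiv2\pmod3$.

For odd $n\in(0,q)$, the $n$-th multiple of the generator has weights $\frac{q-n}2,[nb],n$, whose sum is at least $q-e$. That is,
\begin{equation}\label{eq: star}
6[nb]+3n\geq2q+\rho.
\end{equation}
This holds trivially for $n\geq q$ as well. There are three cases.

\medskip

\noindent\textbf{Case 1}. $b<\frac q2$. Let $r:=q-2b\geq3$, and let $n$ be the largest odd integer $\leq q/r$. Then $[nb]=\frac{q-nr}2$, and \eqref{eq: star} gives $3n(r-1)+\rho\leq q<(n+2)r$. So $n(2r-3)<2r-\rho\leq 2r-3$, a contradiction.

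\medskip

\noindent\textbf{Case 2}. $\frac q2<b<\frac{2q}3$. Let $r:=2b-q\geq3$, and let $n\geq5$ be the least odd integer $\geq q/r$. Then $[nb]=\frac{nr-q}2$, and \eqref{eq: star} gives $5q+\rho\leq3n(r+1)$. Since $q\geq(n-2)r+2$, we get $(n-5)(2r-3)\leq5-\rho$. So $\rho=3$, $n=5$ and $q=3r+2$, which contradicts $3\mid q$.

\medskip

\noindent\textbf{Case 3}. $b>\frac{2q}3$. Let $r:=q-b\geq2$, so that $r\equiv1\pmod3$ if $3\mid q$. Let $n\geq3$ be the largest odd integer $\leq q/r$, and let $s:=[nb]=q-nr\leq2r-1$. By \eqref{eq: star},
$$4s\geq n(2r-3)+\rho,\qquad\text{hence}\qquad(n-4)(2r-3)\leq8-\rho.$$
If $n\geq5$, then $(q,r,\rho)$ is $(13,2,7)$ or $(27,4,3)$. In the second case $[13b]=2$, which violates \eqref{eq: star}.

Let $n=3$, and put $t:=2q-9r=2s-3r$. Then $\frac{\rho-9}2\leq t\leq r-2$. If $t\geq0$, then $[9b]=t$, and \eqref{eq: star} gives $9r+\rho\leq5t+27\leq5r+17$. Then $r\leq3$, so $3\nmid q$ and $\rho\geq7$. This forces $r=2$, $t=0$ and $q=9$, which is impossible.

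So $t<0$. If $t\leq-2$, then $\rho=3$, so $3\mid t$. As $q$ is odd, either $t=-1$ and $r\equiv3\pmod4$, or $t=-3$ and $r\equiv1\pmod{12}$. Unless $(q,r)=(13,3)$, we have $r\geq7$ and $[13b]=\frac{r+3t}2$. Then \eqref{eq: star} gives $6r\leq39+8t-\rho\leq28$, a contradiction.

\medskip

We are left with $\frac1{13}(6,11,1)$ and $\frac1{13}(6,10,1)$. Multiplying by $5$ and by $3$ respectively shows that both are of type $\frac1{13}(3,4,5)$.
\end{proof}

\section{Proof of Theorem \ref{thm: cA}}\label{sec: cA}

In this section the action is admissible and $f=xy+g(z,u)$. Thus $d\equiv x+y$ and $\kappa\equiv z+u$. The $x$-axis and the $y$-axis lie in $Y$, so $x$ and $y$ are faithful.

\begin{defn}
An element $k\neq0$ has \emph{type I} if $x(k)+y(k)=d(k)$, or equivalently $x(k)\leq d(k)$. It has \emph{type II} if $z(k)+u(k)=\kappa(k)$, or equivalently $z(k)\leq\kappa(k)$.
\end{defn}

\begin{lem}\label{lem: types}
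\begin{enumerate}
\item An ordinary element has exactly one type.
\item If $k,k'$ have type I and $d(k)+d(k')<q$, then $k+k'$ has type I. The same holds for type II, with $\kappa$ in place of $d$.
\item If $k$ has type II and $\kappa(k)\leq\frac56q$, then $k$ does not have type I, and $k$ is covered by a monomial of $g$.
\item If $k$ has type II and $\kappa(k)\leq\frac5{12}q$, then $2d(k)<q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from \eqref{eq: identity}, and (2) is clear. In (3), we have
$$\val(w_k)=\kappa(k)+x(k)+y(k)-w_k(f)>\tfrac56q.$$
So $w_k(f)<x(k)+y(k)$, which forces $x(k)+y(k)=q+d(k)$ and $w_k(g)=d(k)$. For (4), apply (3) to $k$ and $2k$ to get $2d(k)=2w_k(g)=w_{2k}(g)=d(2k)<q$.
\end{proof}

\begin{lem}\label{lem: cA h=1}
Assume that $h=1<q$. Then $q\in\{7,11,13\}$. If $q=13$, then $\mld(Y/G)\leq\frac{11}{13}$. If $x\equiv y$, then $g$ contains either $zu$, or odd powers of both $z$ and $u$.
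\end{lem}

\begin{proof}
We use the notation of Definition \ref{defn: h=1}. Note that $x\equiv y$ only if $2$ has type I. We also have
\begin{equation}\label{eq: 3 and 5}
\text{if $3$ and $5$ both have type I, then $q=7$.}
\end{equation}
Indeed, we may assume that $x(3)=1$. Then $q$ divides $3x(5)-5\in\{-2,1,4,7\}$.

\medskip

\noindent\textbf{Case $(-)$}. Let $n\in[\frac L6,\frac{5L}{12}]$ be an integer. If $n$ does not have type II, then $-n$ does. As $\kappa(-n)=nc$ and $d(-n)=q-n$, this contradicts Lemma \ref{lem: types}(4). So $n$ has type II. Since $z(n)+u(n)=q-nc>n$, it is covered by a power of $z$ or of $u$.

If $L\geq12$, the interval contains three consecutive integers starting with an odd one. They are pairwise coprime, which is impossible. So $L<12$, and $2$ lies in the interval. We may assume that $z(2)=1$. Then $q$ is odd, and $z(n)=\frac{q+n}2$ for odd $n<q$.

If $q=6c+1$, then $z(n)>\kappa(n)$ for $n=3,5$, and $q=7$ by \eqref{eq: 3 and 5}. Otherwise $z(3)\leq\kappa(3)$, so $3$ has type II and is covered by $u^3$. Thus $\frac{q+3}2+1=q-3c$, that is, $q=6c+5$. Now $z(5)>\kappa(5)$, so $5$ and $10$ have type I. But $z(10)=5$, and $\kappa(10)=2c+10\leq\frac56q$ if $c\geq2$. By Lemma \ref{lem: types}(3), $c=1$ and $q=11$.

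\medskip

\noindent\textbf{Case $(+)$}. Let $n_0:=\lceil\frac L6\rceil$ and $M:=\lfloor\frac{5L}{12}\rfloor$. We first show that $n_0=2$. Suppose that $n_0\geq3$. Since $L>6(n_0-1)$, we have $2M\geq5n_0-6\geq3n_0$. Every integer in $[n_0,2M]$ has exactly one type, and each type is closed under addition within this interval.

The type changes at most once on $[n_0,M]$. Indeed, if $n,n+1$ have types I, II and $n',n'+1$ have types II, I, then $n+n'+1$ has both types. Let $m\leq M$ be maximal such that the type is constant on $[n_0,m]$. Then $3n_0$ has this type, while all integers in $[2m+2,2M]$ have the other type. So $2m\geq3n_0-1$, and
\begin{equation}\label{eq: long run}
\frac1{n_0}-\frac1m\geq\frac{n_0-1}{n_0(3n_0-1)}\geq\frac1{6(n_0-1)}>\frac1L.
\end{equation}

Let $(s,t,b)$ be $(x,y,1)$ or $(z,u,c)$, according to the type on $[n_0,m]$. On this interval $s(n)+t(n)=nb<\frac q2$, so $s$ and $t$ have constant increments, with sum $b$. If both increments are non-negative, then the element $1$ has this type too. It is then covered, by definition or by Lemma \ref{lem: types}(3), which is false. So one increment, say that of $t$, is $-\tau<0$. Then $t(n)=jq-\tau n$ on $[n_0,m]$ for some $j\geq1$, and $\tau m<jq<(\tau+b)n_0$. This gives $\frac1{n_0}-\frac1m<\frac b{jq}\leq\frac1L$, which contradicts \eqref{eq: long run}.

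Thus $L\leq12$, and $2,3,4,5$ are ordinary. Since $2$ is covered, some coordinate has weight $1$ at $2$, so $q$ is odd.

Suppose that $2$ has type I. Then $x(n)=\frac{q+n}2$ for odd $n<q$, so $3$ and $5$ have type II. Hence $6$ has both types, and $6c>\frac56q$ by Lemma \ref{lem: types}(3). So
\begin{equation}\label{eq: 7.2}
6c<q<\tfrac{36}5c.
\end{equation}
If $zu\in g$, then $\kappa\equiv d$, so $c=1$ and $q=7$. Otherwise, since $z(n)+u(n)\geq n$ for $n=3,5$, these two elements are covered by pure powers, say by $z^3$ and $u^5$. Then $z(3)=1$ and $z(5)=5c-1$, so $q\mid15c-8$. By \eqref{eq: 7.2}, either $q=7$, or $2q=15c-8$ and $q\geq41$. In the latter case $w_{30}=(15,15,10,6)$ has value $16$, which is impossible.

Suppose that $2$ has type II, say $z(2)=1$. Then $z(3)=\frac{q+3}2>3c$, so $3$ has type I. Again $6$ has both types, and \eqref{eq: 7.2} holds. If $5$ has type I, then $q=7$. Otherwise $5$ is covered by $u^5$, so $\frac{q+5}2+1=5c$. By \eqref{eq: 7.2}, $(q,c)=(13,2)$. Up to exchanging $x$ and $y$, we then have $w_{12}=(4,8,6,5)$, of value $11$. So $\mld(Y/G)\leq\frac{11}{13}$.
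\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: cA}]
By Lemma \ref{lem: cA h=1}, we may assume that $1<h<q$, and that $u$ is $H$-invariant while $z$ is faithful. Then $u(k)$ is always a multiple of $h$, and so is the exponent of $z$ in any monomial of $g$. By Lemma \ref{lem: cA h=1} applied to subgroups, every prime factor of $q$ either divides $h$ or lies in $\{7,11,13\}$.

Consider the coset $S:=\{k\mid d(k)=h\}$. The only monomial of $g$ that can cover $k\in S$ is $z^h$, and then $z(k)=1$. So at most one ordinary element of $S$ has type II. An element of $S$ of type I has $1\leq x(k)\leq h-1$, and $x$ runs through a residue class modulo $q/h$ on $S$. Hence
\begin{equation}\label{eq: count}
\Big\lfloor\frac{2h}3\Big\rfloor\leq\#\{\text{ordinary elements of }S\}\leq1+\Big\lceil\frac{h-1}{q/h}\Big\rceil.
\end{equation}

We claim that $h\leq4$. Passing to a subgroup that contains $H$, we may assume for this claim that $\ell:=q/h$ is prime. If $\ell\geq3$, then \eqref{eq: count} gives $h\leq4$ or $(h,\ell)=(5,3)$. The latter is impossible because $3\nmid h$. If $\ell=2$, then $h$ is even, $S$ consists of the elements with odd $\kappa$, and $u=h$ on $S$. If $h\geq6$, the elements with $\kappa=h+1$ and $\kappa=h+3$ are both ordinary of type II, a contradiction. This proves the claim.

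Suppose that $q\notin\{8,9\}$. After passing to a subgroup, we are in one of the following cases.

\medskip

\noindent\textbf{Case 1}. $h=3$ and $q\geq21$. Equality holds in \eqref{eq: count}. So there are $k_1,k_2\in S$ with $z(k_2)=1$ and, say, $(x(k_1),y(k_1))=(1,2)$. The element $k:=3k_1=3k_2$ has $(x,y,z)=(3,6,3)$ and $d=9$. The other two elements of $k+H$ have $x,z\geq10$, and at least one of them is ordinary. It can only be covered by $u^3$, so $u(k)=3$. Then $\val(w_k)=6$, a contradiction.

\medskip

\noindent\textbf{Case 2}. $h=2$ and $q=2\ell$ with $\ell\in\{7,11,13\}$. Let $\iota$ generate $H$. Since $g$ is even in $z$, Lemma \ref{lem: cA h=1} for the subgroup of order $\ell$ shows that $x\not\equiv y$. So $xy$ covers no element of $S$. Hence $z^2\in g$, and $z(k_1)=1$ for some $k_1\in S$.

The element $k_0:=k_1+\iota$ has $z(k_0)=\ell+1$, so it has order $\ell$ and is not covered. Thus $\kappa(k_0)\equiv\pm c$ with $c$ even and $2\leq c<\frac q6$. The element $k:=2k_0+\iota$ has $d=4$, $z=\ell+2$ and $\kappa=\ell\pm2c$, so it is ordinary. As $u^2\notin g$, it has type I. Then $2k$ has type I as well. But $z(2k)=4$, and $\kappa(2k)=[\pm4c]$ lies in $[4,\frac56q]$. This contradicts Lemma \ref{lem: types}(3).

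\medskip

\noindent\textbf{Case 3}. $h=4$ and $q=16$. On $S$, $\kappa$ runs through an odd class modulo $4$. So $S$ has three ordinary elements, which contradicts \eqref{eq: count}.

\medskip

\noindent\textbf{Case 4}. $h=2$ and $q=16$. The two elements of order $4$ are ordinary, with $d=u=8$. One must be covered by $xy$ and the other by $z^2$. Identify $G$ with $\Zz/16$ so that $z(n)=[n]$. Then $d(n)=[2n]$ and $x(1)\equiv3\pmod4$.

The element $9$ is not covered, so $\kappa(9)\equiv\pm1$, and hence $u(1)\in\{6,8\}$. Since $u$ has kernel $H$, we get $u(1)=6$. The element $6$ now has $z=6$, $\kappa=10$, $d=12$ and $x\in\{2,10\}$. This contradicts Lemma \ref{lem: types}(3).
\end{proof}

\section{Proof of Theorem \ref{thm: cDE}}\label{sec: cDE}

In this section the action is admissible, $f=x^2+g(y,z,u)$, and $\mult_0g=3$. Thus $d\equiv2x$ and $\kappa\equiv y+z+u-x$. By Lemma \ref{lem: ordinary}, an ordinary element $k$ with $x(k)>\frac q2$ is covered by a monomial of $g$ and satisfies
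\begin{equation}\label{eq: DE identity}
y(k)+z(k)+u(k)=x(k)+\kappa(k).
\end{equation}

\begin{lem}\label{lem: small subgroups}
The order $q$ is not divisible by $4$, $5$, $6$ or $9$.
\end{lem}

\begin{proof}
It is enough to exclude $q\in\{4,5,6,9\}$. If $q\leq6$, all exceptional log discrepancies of $Y/G$ lie in $\frac1q\Zz$, exceed $\frac56$, and differ from $1$. So $Y/G$ is terminal of index $q$, and $q\leq3$ by \cite{Mor85}.

Let $q=9$. By Definition \ref{defn: h=1}, the subgroup of order $3$ fixes $f$, and hence $x$. As $\kappa$ is faithful, we may assume that this subgroup acts as $\frac13(0,2,2,1)$. Lemma \ref{lem: weight} for the weight $(3,2,2,1)$ shows that $u^3\in g$. Since $u$ is faithful, $h=3$. The elements of $G$ with $d=3$ have $u\equiv1$ and $y\equiv z\equiv2\pmod3$. Two of them are ordinary, so both have $u=1$, a contradiction.
\end{proof}

\begin{lem}\label{lem: y2z}
Assume that $y^2z\in g$, and let $k$ satisfy $x(k)=\frac{q+n}2$ with $0<n<\frac q2$. Suppose that one of the following holds:
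\begin{enumerate}
\item $\frac16q\leq\kappa(k)\leq\frac5{12}q$ and $n\leq2\kappa(k)$;
\item $\frac7{12}q\leq\kappa(k)\leq\frac56q$ and $n\leq2\kappa(k)-q$.
\end{enumerate}
Then $k$ is covered by a power of $u$.
\end{lem}

\begin{proof}
We write $y,z,u,\kappa$ for the values at $k$. Both $k$ and $2k$ are ordinary. So $y+z+u=\frac{q+n}2+\kappa$, and the same sum at $2k$ is $q+n+\kappa(2k)$. Hence none of $y,z,u$ is $\geq\frac q2$ in (1), and exactly one is in (2). As $d(k)=n$, it suffices to show that $y,z>n$. We have $2y+z\in\{n,n+q,n+2q\}$.

If $2y+z=n$, then $u>\frac{q-n}2+\kappa$. This bound is at least $\frac q2$ in (1) and at least $q$ in (2), which is impossible. If $2y+z=n+2q$, then $y,z>n$.

Let $2y+z=n+q$. If $z\leq n$, then $y\geq\frac q2$. If $y\leq n$, then $z>\frac q2$. In either event we are in (2), so $u=y+\kappa-\frac{q+n}2\geq y$. In the first event $y,u\geq\frac q2$, which is impossible. In the second $y,z,u>\frac n2$, so $k$ is not covered, which is also impossible.
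\end{proof}

\begin{lem}\label{lem: DE h=1}
Assume that $h=1<q$. Then $q=7$. After permuting $y,z,u$, we have $y^3\in g$, and $w_3$ is $(5,1,2,5)$ or $(5,1,2,6)$.
\end{lem}

\begin{proof}
We use the notation of Definition \ref{defn: h=1}. Applying it to subgroups shows that $q$ is coprime to $30$. For odd $n<q$ we have $x(n)=\frac{q+n}2$. If $yzu\in g$, then $\kappa\equiv x$ and the element $1$ is ordinary. So $yzu\notin g$.

If $3$ is covered, it is covered by a cubic monomial in coordinates of weight $1$. These coordinates have the same character, so $g$ contains a cube after a linear change among them. Therefore we may assume that either $y^3\in g$, or $L>18$ and $y^2z\in g$.

\medskip

\noindent\textbf{Case 1}. $y^2z\in g$ and $L>18$. Lemma \ref{lem: y2z} applies to all odd $n$ in the following interval:
\begin{itemize}
\item $[\frac L6,\frac{5L}{12}]$ in case $(+)$;
\item $[\frac L6,\frac{2L}5]$ in case $(-)$ with $c\geq2$;
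\item $[\frac q6,\frac q3]$ in case $(-)$ with $c=1$.
\end{itemize}
The interval cannot contain two consecutive odd integers. This leaves only case $(-)$ with $(q,c)=(19,1)$. There $u(5)=1$, so \eqref{eq: DE identity} and $2y+z\equiv d$ give $w_5=(12,18,7,1)$. Then $w_7=(13,10,6,9)$, and the ordinary element $7$ is not covered, a contradiction.

\medskip

\noindent\textbf{Case 2}. $y^3\in g$ and $L>30$. Since $3y(n)\equiv n$, the identity \eqref{eq: identity} gives, for ordinary $n\in(0,q)$,
$$z(n)+u(n)=\kappa(n)+\frac n6+\begin{cases}q/6&\text{if }n\equiv-q\pmod6,\\-q/6&\text{if }n\equiv q\pmod6,\\q&\text{if }n\equiv0\pmod6.\end{cases}$$

In case $(+)$, let $n<n'$ be the two least integers $\geq\frac L6$ that are coprime to $6$. Then $6\mid n+n'$ and $n+n'<\frac L3+10<\frac{5L}6$. So $z+u$ at $n+n'$ exceeds the sum of its values at $n$ and $n'$. This is absurd.

In case $(-)$, let $n\in[\frac L6,\frac{5L}{11}]$ be coprime to $6$. Then $y(n)\geq\frac{q+n}3>n$, and $z(n)+u(n)\geq\frac56q-nc+\frac n6\geq n$. So $n$ is covered by a power of $z$ or of $u$. The interval contains three consecutive integers coprime to $6$: it contains $7,11,13$ if $L\leq42$, and has length $>10$ otherwise. They are pairwise coprime, a contradiction.

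\medskip

\noindent\textbf{Case 3}. $y^3\in g$ and $L\leq30$. The element $5$ is ordinary, so some coordinate has weight $1$ at $5$. It is not $y$, so we may assume that $z(5)=1$.

If $q=7$, then \eqref{eq: DE identity} gives the stated values of $w_3$. Only one coordinate has weight $1$ at $3$, so no linear change was needed. Now let $q\geq11$.

Let $N\in\{7,11,13,17\}$ be ordinary, with $N<q$. We claim that $u(N)=1$, except that possibly $u(17)\in\{2,3\}$. We have $3y(N)=N+iq$ and $5z(N)=N+jq$ with $i,j\geq1$. So $y(N)>\frac23N$ and $z(N)>\frac25N$, and $N$ is covered by a monomial $u^l$, $yu^l$, $zu^l$ or $z^2u^l$ of degree $\geq3$.

Suppose that $u(N)\geq2$. The monomial is not $u^l$, as $N$ is prime. Put $M:=l\cdot u(N)$. Then $iq=2N-3M$ or $jq=4N-5M$ with $M$ composite, or $2jq=3N-5M$ with $M\geq2$. The last equation has no solution with $q>N$ coprime to $30$. The positive values of the first two expressions are:
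$$\begin{array}{c|l|l}
N&2N-3M&4N-5M\\ \hline
7&2&8\\
11&10,4&24,14,4\\
13&14,8,2&32,22,12,7,2\\
17&22,16,10,7,4&48,38,28,23,18,8
\end{array}$$
The only solutions are $(N,q,M)=(17,19,6)$ and $(17,23,9)$. This proves the claim.

The following two numbers $N<N'$ are ordinary:
$$\begin{array}{c|cccc}
L&(6,7.8]&[7.8,9.4]&[9.4,13.2]&[13.2,30]\\ \hline
N,N'&11,17&11,13&7,17&7,11
\end{array}$$
Suppose that $q\geq17$. Then $N'<q$, because $L\in\{8.5,17\}$ if $q=17$. So $u(N)=1$, and $q$ divides $N'-Nu(N')$. By the claim, this is a non-zero integer of absolute value $\leq16$, a contradiction.

If $q=11$, then $c=1$ and $w_7=(9,6,8,1)$. If $(q,c)=(13,2)$, then $w_{11}=(12,8,10,1)$. Both contradict \eqref{eq: DE identity}. If $(q,c)=(13,1)$, then $u(7)=1$, so $w:=(15,10,6,8)$ is a weight of $4$. The number $w(f)$ is even, at least $18$, and congruent to $4$ modulo $13$. Hence $w(f)\geq30$ and $\val(w)\leq9$, a contradiction.
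\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: cDE}]
\textbf{Step 1}. We show that $x$ is invariant under a subgroup of prime order $\geq7$.

Suppose not. By Lemmas \ref{lem: small subgroups} and \ref{lem: DE h=1}, $q\in\{14,21\}$. Moreover $y^3\in g$, and the subgroup of order $7$ acts as $\frac17(5,1,2,5)$ or $\frac17(5,1,2,6)$.

If $q=21$, then $h=3$, and two of the elements with $d=3$ are ordinary. At each of them one of $y,z,u$ has weight $1$, and these two coordinates are different. Three times the character of either is $d$. So they have the same character on the subgroup of order $7$, a contradiction.

If $q=14$, the element of order $2$ fixes $f$ and $y$, so it acts as $\frac12(1,0,1,1)$. Then $(9,6,5,9)$ or $(13,4,1,3)$ is a weight, according to the two possibilities above. Their values are at most $11$ and $9$, a contradiction.

\medskip

\noindent\textbf{Step 2}. We show that $x$ is $G$-invariant.

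By Step 1, $h\geq7$, $x$ has kernel $H$, and $y,z,u$ are faithful. The cubic monomials of $g$ are $H$-invariant. None of them is a cube, and $yzu\notin g$ since $\kappa$ is faithful. So we may assume that $y^2z\in g$.

Suppose that $h<q$, and consider the coset where $d=h$. On it, $x$ is a multiple of $h$, so $x=\frac{q+h}2$. Hence $q/h$ is odd and $h\leq\frac q3$. As $h\geq7$, this coset has an element with $\kappa\in[\frac q6,\frac{5q}{12}]$ and one with $\kappa\in[\frac{2q}3,\frac{5q}6]$. By Lemma \ref{lem: y2z}, both are covered by the lowest power of $u$ in $g$. So $u$ takes the same value on them, a contradiction.

\medskip

\noindent\textbf{Step 3}. Now $z\equiv-2y$, so $q$ is odd. For $k\neq0$ we have $\val(w_k)=y(k)+z(k)+u(k)$, and this is never equal to $q$. By Lemma \ref{lem: weight}, it remains to show that $\Cc^3_{y,z,u}/G$ is not terminal, that is, $u\not\equiv-y$ and $u\not\equiv2y$.

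If $k$ is ordinary, the weight $w:=w_k+(q,0,0,0)$ has value $2q+\kappa(k)-w(f)$. So $g$ contains a monomial of $w_k$-degree $q$. Take $k$ with $y(k)=q-m$ and $z(k)=2m$, where $0<m<\frac q2$.

If $u\equiv-y$, then $u(k)=m$ and $\kappa(k)=2m$. A monomial of degree $\geq3$ and $w_k$-degree $q$ does not involve $y$, so $m\mid q$. This fails for an even $m\in[\frac q{12},\frac{5q}{12}]$.

If $u\equiv2y$, then $u(k)=q-2m$ and $\kappa(k)=q-m$. A monomial of degree $\geq3$ and $w_k$-degree $q$ is $yu^l$ or $u^l$, so $u(k)\mid q$. This fails when $u(k)$ is an odd number in $(\frac q3,\frac{2q}3]$.
\end{proof}

\section{Proof of Theorems \ref{thm: main} and \ref{thm: rigid}}\label{sec: main}

\begin{lem}\label{lem: normal form}
Let $G$ act admissibly on a singular germ $Y$, with $\mld(Y/G)<1$. Assume that $G=G_F$, where $F$ lies above a divisor computing $\mld(Y/G)$. Then, in suitable semi-invariant coordinates, $f$ has the form assumed in Theorem \ref{thm: cA} or in Theorem \ref{thm: cDE}.
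\end{lem}

\begin{proof}
Write $\mld(Y/G)=p/q$. After an equivariant linear change, the quadratic part of $f$ is a sum of products of two coordinates and of squares, in disjoint sets of variables. We may assume that the squared coordinates have distinct characters.

Suppose that there are two squares. By the equivariant splitting lemma, we may write $f=x^2+y^2+g(z,u)$, with $y(k_F)\equiv x(k_F)+\frac q2$. Let $w$ be as in Lemma \ref{lem: converse}, say with $w_x<w_y$. Then $w(g)=2w_x$ and $p=w_y-w_x+w_z+w_u$, so $w_y=w_x+\frac q2$. Hence $(2w_x,2w_x,2w_z,2w_u)$ is a weight of $2k_F\neq0$ with value $2p-q<p$. This contradicts Lemma \ref{lem: weight}.

So there is at most one square. As $Y$ is cDV, the splitting lemma gives either $f=x^2+g(y,z,u)$ with $\mult_0g=3$, or $f=xy+g(z,u)$ where $g$ does not contain both $z^2$ and $u^2$. In the latter case, Lemma \ref{lem: converse} gives $w_z+w_u=p<q$ with $w_z,w_u>0$. So neither $z$ nor $u$ is invariant. Since $x$ and $y$ are faithful, $f$ is not invariant by Lemma \ref{lem: ordinary}(2).
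\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\frac56<\mld(X)<1$. We may assume that $X$ is affine. By Lemma \ref{lem: reduction}, $\mld(X)=\mld(Y/G)$ for an admissible action. Let $F$ lie above a divisor computing this mld. Replacing $G$ by $G_F$ does not change the mld. Then $\mld(X)=p/q$ in lowest terms, where $q=|G|\geq7$.

If $q\in\{7,8,9,11,13\}$, then $p/q\in\{\frac67,\frac78,\frac89,\frac{10}{11},\frac{11}{13},\frac{12}{13}\}$. All of these are in our list, since $\frac67$, $\frac{10}{11}$ and $\frac{11}{13}$ correspond to $n=6,2,11$.

Assume that $q\notin\{7,8,9,11,13\}$. If $Y$ is smooth, put $e:=q-p$, which is coprime to $q$. If $Y$ is singular, then Theorem \ref{thm: cDE} applies by Lemma \ref{lem: normal form} and Theorem \ref{thm: cA}. In this case $q$ is odd, and we define $e$ by $\mld(\Cc^3_{y,z,u}/G)=1-\frac eq$.

In both cases $\frac56q<p\leq q-e$, and $q-6e\in\{1,5\}$ by Theorem \ref{thm: cyc}. So $p=q-e$, and $p/q$ is $\frac{5e+1}{6e+1}$ or $\frac{5e+5}{6e+5}$. This is $\frac{5n}{6n-1}$ with $n=5e+1$ or $n=e+1$.

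\medskip

It remains to verify the examples. The value $\frac{12}{13}$ is checked directly. For $\frac1q(2,3,-6)$ with $q=6n-1$, the age of the $j$-th element is
$$1-t+\lfloor6t\rfloor-\lfloor2t\rfloor-\lfloor3t\rfloor,\qquad t:=j/q.$$
This equals $1-t$ for $t<\frac16$ and exceeds $1$ for $\frac16<t<1$. So the mld is $1-\frac{n-1}q=\frac{5n}{6n-1}$.

In Example \ref{ex: cA}, the three hypersurfaces are isolated cDV singularities, and the actions are free outside the origin. In each case the given weight has value $q-1$, so the mld is at most $\frac{q-1}q$ by Lemma \ref{lem: weight}. By Lemma \ref{lem: converse}, a smaller mld would give an element $k$ with
$$z(k),u(k)>0,\qquad z(k)+u(k)<q-1,\qquad x(k)<w_k(g).$$
For $q=9$, the first two conditions leave $w_k=(4,8,1,6)$ and $(8,7,2,3)$, with $w_k(g)=3$ and $6$. For $q=8$ they leave $w_k=(7,5,1,4)$, with $w_k(g)=4$. For $q=6$ they leave nothing. The third condition always fails, so the mld is $\frac{q-1}q$.
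\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: rigid}]
If such an $X'$ exists, then $\mld(X)=\frac{12}{13}$. Conversely, assume that $\frac{10}{11}<\mld(X)<1$, and take $X'$ as in Lemma \ref{lem: reduction}. Let $Y/G$ be a non-terminal germ of $X'$. It is not canonical, so its mld is $\frac{12}{13}$ by the proof of Theorem \ref{thm: main}. The corresponding inertia group $G_F$ has order $13$, and $\mld(Y/G_F)=\frac{12}{13}$.

Suppose that $Y$ is singular. By Lemma \ref{lem: normal form} and Theorems \ref{thm: cyc}--\ref{thm: cDE}, $f=x^2+g(y,z,u)$, and $G_F$ acts as $\frac1{13}(0,3,4,5)$ up to permuting $y,z,u$. For the weight $w:=(13,6,8,10)$, the number $w(f)$ is a positive even multiple of $13$. So $\val(w)\leq11$, which contradicts Lemma \ref{lem: weight}.

Hence $Y$ is smooth. Now apply Theorem \ref{thm: cyc} to the whole group $G$. Here $q=13e$, so $q-6e=7e\notin\{1,5\}$, and $Y/G$ is of type $\frac1{13}(3,4,5)$.
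\end{proof}

\end{document}
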